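# Instability of all small-amplitude multinode quantum droplets in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-dimensional quantum droplets in a parabolic trap form families that branch off the oscillator eigenstates with $n$ nodes. The families $n=2,3,4$ are known to be unstable at small amplitude, and the same has been hypothesized for all larger $n$. We prove this hypothesis for every trap strength. The resonance between the oscillator levels $n-2$ and $n+2$ always produces a complex quartet of eigenfrequencies, and the mode is orbitally unstable under the full nonlinear evolution. The same reduction proves the corresponding conjecture of 2008 for the cubic Gross-Pitaevskii equation. For both models we further show that the resonance between the levels $n\pm m$ is unstable for each fixed $m\ge2$ once $n$ is large, and we find its asymptotic growth rate in closed form. The number of unstable quartets therefore tends to infinity with $n$.

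## I. Introduction

Quantum fluctuations can bind a Bose-Bose mixture into a liquid droplet [1]. In one dimension they add an attractive quadratic term to the Gross-Pitaevskii (GP) equation [2,3]. Zezyulin [4] studied this model in a harmonic trap and described the families of modes that bifurcate from the oscillator eigenstates. Trapped states with a few dark solitons [5] and the excitations of the trapped ground state [6] have also been computed.

Because the oscillator levels are equidistant, the linearization about the $n$th eigenstate has $n$ double positive frequencies. A weak nonlinearity splits each of them into a real or a complex pair, depending on a $2\times2$ matrix of overlap integrals. By evaluating these matrices, Ref. [4] found that small-amplitude droplets are stable for $n=0,1$ and unstable for $n=2,3,4$. It hypothesized instability for all larger $n$.

The same question is older for the cubic GP equation [7]. Zezyulin, Alfimov, Konotop, and Pérez-García [8] found instability for $2\le n\le6$ by computer algebra and conjectured it for all $n\ge2$; see also [9]. The opposite Krein signatures of the colliding frequencies do not decide the question, since Table II of [8] contains several resonances that split into real pairs. To our knowledge, neither conjecture has been proved.

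Here we prove both, show that the instability is also nonlinear, and show that the number of unstable resonances grows without bound. The $2\times2$ criterion is taken from [4,8]. The new ingredients are an exact reduction of one resonance to two moments of a power of the Hermite function, inequalities for these moments that hold uniformly in $n$, and a large-$n$ expansion for the other resonances. No simulations are used. All decimals below are values of, or bounds on, explicit expressions.

Section II introduces the model. Section III treats the linear instability and Section IV the nonlinear one. Section V concludes, and the appendices contain the estimates.

## II. Model

We consider the dimensionless equation of Ref. [4],

$$
i\Psi_t=-\Psi_{xx}+\nu^2x^2\Psi-\sigma_2|\Psi|\Psi+\sigma_3|\Psi|^2\Psi, \tag{1}
$$

with $\nu>0$ and real coefficients $(\sigma_2,\sigma_3)\neq(0,0)$. Quantum droplets correspond to $\sigma_2=\sigma_3=1$. The leading nonlinearity at small amplitude is proportional to $|\Psi|^p\Psi$, where

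$$
p=1\ \text{ if }\sigma_2\ne0,\qquad p=2\ \text{ if }\sigma_2=0 .
$$

We write $q=p+2$. Rescaling $x$ and $t$ sets $\nu=1$ and divides $\sigma_{2,3}$ by $\nu$. Ratios of frequencies are unchanged, so we take $\nu=1$ from now on.

Let $h_j$ be the normalized Hermite functions, the eigenfunctions of $H=-\partial_x^2+x^2$. For a given $n$ put

$$
h=h_n,\qquad E=2n+1,\qquad K=E-x^2,\qquad I=\int|h|^q dx ,
$$

so that $h''=-Kh$. Integrals without limits are over $\mathbb R$. We use the notation

$$
\langle f\rangle=\frac1I\int f\,|h|^qdx,\qquad [f_1,f_2]=\frac1I\int|h|^pf_1f_2\,dx .
$$

## III. Stationary modes

### A. Families of nonlinear modes and their resonances

Substitute $\Psi=e^{-i\mu t}\psi$ into Eq. (1), with $\psi=\varepsilon(h+\phi)$ real and $\phi\perp h$, and divide by $\varepsilon>0$. The resulting equation is $C^1$ in $(\phi,\mu,\varepsilon)$, because the domain of $H$ embeds in $L^\infty$. The implicit function theorem gives the $n$th family,

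$$
\psi=\varepsilon h+O(\varepsilon^2),\qquad \mu=E+gI+o(g), \tag{2}
$$

where $g=-\sigma_2\varepsilon$ for $p=1$ and $g=\sigma_3\varepsilon^2$ for $p=2$.

The frequencies $\omega$ of small perturbations are the eigenvalues of

$$
\mathcal L=\begin{pmatrix}H-\mu+V_1&V_2\\-V_2&-(H-\mu+V_1)\end{pmatrix},
$$

with $V_1=-\frac32\sigma_2|\psi|+2\sigma_3\psi^2$ and $V_2=-\frac12\sigma_2|\psi|+\sigma_3\psi^2$. The mode is linearly unstable if $\operatorname{Im}\omega>0$ for some eigenvalue.

At $\varepsilon=0$ the operator $\mathcal L$ is self-adjoint. For $1\le m\le n$ it has the isolated double eigenvalue $2m$, with eigenvectors $(h_{n+m},0)$ and $(0,h_{n-m})$. The perturbation is $g$ times a bounded operator, up to $o(g)$ in norm. Hence [10] the shifts of this eigenvalue are, up to $o(g)$, the eigenvalues of

$$
gI\begin{pmatrix}\frac q2[h_{n+m},h_{n+m}]-1&\frac p2[h_{n+m},h_{n-m}]\\[1mm]-\frac p2[h_{n+m},h_{n-m}]&1-\frac q2[h_{n-m},h_{n-m}]\end{pmatrix}.
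$$

Define the coupling and the detuning by

$$
C_{n,m}=p[h_{n+m},h_{n-m}],\qquad D_{n,m}=\frac q2\big([h_{n+m},h_{n+m}]+[h_{n-m},h_{n-m}]\big)-2 .
$$

If

$$
\gamma_{n,m}^2:=\tfrac14\big(C_{n,m}^2-D_{n,m}^2\big)>0, \tag{3}
$$

then a complex quartet emerges from $\pm2m$, with growth rate

$$
\operatorname{Im}\omega=\big(\gamma_{n,m}+o(1)\big)\,|\mu-E|\qquad(\varepsilon\to0). \tag{4}
$$

### B. Instability of trapped states

**Theorem 1.** *For $p=1$ and for $p=2$, one has $\gamma_{n,2}^2>0$ for every $n\ge2$. Thus every family with $n\ge2$ is linearly unstable for all sufficiently small $\varepsilon>0$.*

**Theorem 2.** *Fix $m\ge2$ and let $\chi_m=\prod_{j=0}^{m-1}\frac{4j+1}{4j+3}$. Then*

$$
\lim_{n\to\infty}(2n+1)^2\gamma_{n,m}^2=
\begin{cases}
\dfrac{m^2(1+3\chi_m)}{1344}\Big[14m^2-125+3(16m^4+58m^2-5)\chi_m\Big],&p=1,\\[3mm]
\dfrac{m^2(m^2-3)}2,&p=2 .
\end{cases} \tag{5}
$$

*Both limits are positive. Hence the number of unstable quartets of the $n$th family near the linear limit tends to infinity with $n$.*

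For example, droplets have $\gamma_{n,2}\sim\sqrt{69}/(14n)$. Theorem 2 is proved in Appendix C. The rest of this section proves Theorem 1.

*Reduction to two moments.* Let $A$ and $B$ be polynomials. Integrating by parts with $|h|^phh'=(|h|^q)'/q$, $\ |h|^ph'=(|h|^ph)'/(p+1)$, and $h''=-Kh$, we get

$$
[Ah+Bh',Ah+Bh']=\Big\langle A^2-\frac2q(AB)'+\frac{KB^2+(B^2)''/q}{p+1}\Big\rangle . \tag{6}
$$

Put

$$
y=x^2-\frac E2,\qquad P=yh,\qquad Q=xh'+\frac h2,\qquad \kappa=\frac{E^2+3}4,\qquad G=\sqrt{\kappa^2-E^2}.
$$

Applying the ladder operators twice gives $h_{n\pm2}=(P\mp Q)/\sqrt{\kappa\pm E}$. For $p=1,2$, Eq. (6) and its polarization give

$$
[P,P]=\langle y^2\rangle,\qquad 2q[P,Q]=(p-4)\langle y\rangle-2E,\qquad [P,P]+(p+1)[Q,Q]=\kappa-\tfrac14 .
$$

Introduce

$$
Z=[P,P]-[Q,Q]=\frac{q\langle y^2\rangle-\kappa+\frac14}{p+1},\qquad R=\frac{(4-p)E\langle y\rangle+\kappa/2}{p}, \tag{7}
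$$

and note that $Z\le\kappa-\frac14$. Then $C_{n,2}=pZ/G$ and

$$
G^2D_{n,2}=q\kappa\big([P,P]+[Q,Q]\big)+2qE[P,Q]-2G^2=p(\kappa Z-R).
$$

Consequently

$$
\gamma_{n,2}^2=\frac{p^2}{4G^4}\,(R-\lambda_-Z)(\lambda_+Z-R),\qquad\lambda_\pm=\kappa\pm G. \tag{8}
$$

Since $G^2=(\kappa-2)^2-1$, we have $\lambda_-=2+(\kappa-2+G)^{-1}$.

*Cubic nonlinearity, $p=2$.* The function $\mathcal E=h'^2+Kh^2$ satisfies $\mathcal E'=-2xh^2$. Integrating $(x\mathcal E^2)'$ gives $\int\mathcal E^2dx=4\int x^2h^2\mathcal E\,dx$. Integration by parts also gives

$$
\int h'^4dx=3\int Kh^2h'^2dx,\qquad \int fh^2h'^2dx=I\Big\langle \frac{fK}3+\frac{f''}{12}\Big\rangle
$$

for any polynomial $f$. The identity for $\mathcal E$ therefore reads

$$
\Big\langle\frac83K^2-\frac56\Big\rangle=\Big\langle\frac{16}3x^2K+\frac23\Big\rangle,
$$

that is, $3\langle y^2\rangle=E\langle y\rangle+E^2/4+9/16$. By Eq. (7) this means $R=9Z/4$, and Eq. (8) becomes

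$$
\gamma_{n,2}^2=\frac{8n^2+8n-25}{16G^4}\,Z^2 . \tag{9}
$$

It remains to show that $Z\ne0$. The Fourier transform of $h_jh_{j+2}$ at wavenumber $\xi$ is a negative multiple of $ze^{-z/2}L_j^{(2)}(z)$, where $z=\xi^2/2$ and $L_j^{(2)}$ is a Laguerre polynomial. We apply Parseval's identity to $h_nh_{n+2}$ and $h_{n-2}h_n$. It shows that $Z$ is a positive multiple of

$$
\int_0^\infty z^{3/2}e^{-z}L_n^{(2)}(z)L_{n-2}^{(2)}(z)\,dz .
$$

The expansion $L_j^{(2)}=\sum_{i\le j}\frac{(1/2)_{j-i}}{(j-i)!}L_i^{(3/2)}$ has positive coefficients, and the $L_i^{(3/2)}$ are orthogonal for this weight. Thus $Z>0$, which proves Theorem 1 for $p=2$.

For $n=2$ one has $Z=18/41$, and Eq. (9) gives $\gamma_{2,2}=3\sqrt{23}/656$. This agrees with the value found in [9].

*Quantum droplets, $p=1$.* Here the identity is replaced by two inequalities, proved in Appendix A.

**Lemma.** *Let $p=1$, $n\ge5$, and $c=2y/E$. Then*

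$$
\langle K^2\rangle<\tfrac38E^2, \tag{10}
$$

$$
\Big\langle\tfrac32c^2-\tfrac5{48}c-\tfrac{25}{48}\Big\rangle>0 . \tag{11}
$$

For $n\ge5$ we have $E\ge11$, $\kappa\ge31$, and $G\ge\kappa-3$. Equations (7) and (10) give

$$
R-\lambda_-Z=\frac{9E^2+7}8-3\langle K^2\rangle-(\lambda_--2)Z>\frac78-\frac{\kappa-1/4}{2\kappa-5}>0 .
$$

Equations (7) and (11) give

$$
\frac4{E^2}\Big(Z-\frac5{288}R\Big)=\Big\langle\frac32c^2-\frac5{48}c\Big\rangle-\Big[\frac12+\frac1{E^2}+\frac5{576}\Big(1+\frac3{E^2}\Big)\Big]>0,
$$

because the square bracket is less than $0.518<25/48$.

Hence $\lambda_-Z<R<57.6\,Z$, which forces $Z>0$. Since $\lambda_+\ge31+\sqrt{840}>57.6$, both factors in Eq. (8) are positive.

For $n=2,3,4$ the moments are evaluated in closed form in Appendix B. In these cases $Z>0$ and $4<R/Z<5$, whereas $\lambda_-<2.11$ and $\lambda_+>11$. This completes the proof of Theorem 1. ∎

## IV. Nonlinear dynamics

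Equation (1) is globally well posed in $\Sigma=\{v\in H^1:xv\in L^2\}$. By conservation of the particle number and the energy, data bounded in $\Sigma$ give solutions bounded in $\Sigma$ uniformly in time [11].

**Theorem 3.** *Let $n\ge2$ and let $\varepsilon>0$ be sufficiently small. There is $d>0$ such that every $\Sigma$-neighborhood of $\psi$ contains initial data whose solution satisfies $\inf_\theta\|\Psi(t)-e^{i\theta}\psi\|_{L^2}\ge d$ at some $t>0$.*

*Proof.* We follow the standard passage from linear to nonlinear instability [12]. We work in $L^2$ because $|\Psi|\Psi$ is not smooth at the nodes.

Write $\mathcal L=\mathcal L_\mu+V$ with $\mathcal L_\mu=\operatorname{diag}(H-\mu,\mu-H)$. The squared Hilbert-Schmidt norm of $V(\mathcal L_\mu-\omega)^{-1}$ is at most a constant times

$$
\sum_{j,\pm}\frac{\|h_j\|_\infty^2}{|2j+1-\mu\pm\omega|^2}.
$$

Since $\|h_j\|_\infty=O(j^{-1/12})$ [13], this sum tends to zero as $|\omega|\to\infty$ in any half-plane $\operatorname{Im}\omega\ge\text{const}>0$. So the resolvent of $\mathcal L$ is uniformly bounded in such a half-plane outside a compact set.

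Together with Theorem 1, this shows that the largest growth rate $\alpha>0$ is attained by an eigenvalue. The Gearhart-Prüss theorem [14] then bounds the linearized flow $U(t)$ in $L^2$ by $\|U(t)\|\le\text{const}\cdot e^{5\alpha t/4}$.

Put $\Psi=e^{-i\mu t}(\psi+\xi)$. The nonlinearity has a locally Lipschitz derivative, and $\xi$ stays bounded in $H^1$. The nonlinear remainder in the equation for $\xi$ therefore has $L^2$ norm $O(\|\xi\|_\infty\|\xi\|_2)=O(\|\xi\|_2^{3/2})$.

Let $W\subset\Sigma$ be the real invariant subspace, of dimension at most two, generated by a fastest growing eigenvector. Take $\xi(0)=\delta\xi_0$ with $0\ne\xi_0\in W$. Duhamel's formula and a continuity argument give

$$
\xi(t)=\delta U(t)\xi_0+O\big((\delta e^{\alpha t})^{3/2}\big)
$$

as long as $\delta e^{\alpha t}\le\delta_0$, where $\delta_0$ is small and independent of $\delta$.

The first term lies in $W$ and has norm comparable to $\delta e^{\alpha t}$. The tangent $i\psi$ to the orbit $\{e^{i\theta}\psi\}$ is fixed by $U(t)$, so it does not lie in $W$. When $\delta e^{\alpha t}=\delta_0$, the distance to the orbit is thus at least $\text{const}\cdot\delta_0-O(\delta_0^{3/2})>0$, however small $\delta$ is. ∎

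## V. Conclusion

For trapped quantum droplets, and for the cubic GP equation with either sign of the interaction, we have established the following.

1. Every family with two or more nodes is linearly unstable near the linear limit, through the resonance at twice the trap frequency. This settles the conjectures of Refs. [4] and [8].
2. These modes are orbitally unstable under the nonlinear evolution.
3. The resonance at any fixed multiple $m\ge2$ of the trap frequency is unstable for all large $n$, with the growth rate given by Eqs. (4) and (5).

The amplitude range in which these statements hold depends on $n$. We have not addressed the restabilization at larger particle numbers observed in [4]. It also remains to determine how fast the number of unstable quartets grows, which requires letting $m$ increase with $n$.

## Appendix A: Moment inequalities

### 1. Bounds on the Hermite function

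Let $s=x/\sqrt E$, $r=s^2$, and $k=1-r$, so that $K=Ek$ and $c=2r-1$. In Appendices A and C primes denote $d/ds$. Let $u(s)$ be the positive multiple of $h(\sqrt Es)$ with $u(0)^2+u'(0)^2/E^2=1$. It satisfies $u''+E^2ku=0$.

Put $\mathcal N_n=\int_0^\infty u^2ds$. The values of the Hermite functions and their derivatives at the origin give

$$
\mathcal N_5=\frac{2\sqrt{11\pi}}{15},\qquad\mathcal N_6=\frac85\sqrt{\frac\pi{13}},\qquad
\Big(\frac{\mathcal N_{n+2}}{\mathcal N_n}\Big)^2=\Big[\frac{(n+2)^2(2n+1)}{(n+1)^2(2n+5)}\Big]^{(-1)^n}.
$$

The fraction in brackets is less than one, and $\mathcal N_n\to\pi/4$ by Wallis' formula. Hence

$$
0.783<\mathcal N_n<0.787\qquad(n\ge5). \tag{A1}
$$

An overbar will denote the average with weight $u^2$. The ladder operators give

$$
\overline c=0,\qquad\overline{c^2}=\frac12+\frac3{2E^2},\qquad\overline{c^3}=\frac8{E^2},\qquad\overline{c^4}=\frac38+\frac{81}{4E^2}+\frac{315}{8E^4}. \tag{A2}
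$$

On $0\le s<1$ we use the classical Liouville transformation and Sonin's monotonicity argument [13,15]. With $w=k^{1/4}u$ and $\tau=\int_0^s\sqrt k\,ds$,

$$
w_{\tau\tau}+(E^2+\rho)w=0,\qquad\rho=\frac{2+3s^2}{4k^3}.
$$

Since $\rho$ is positive and increasing, $w^2+w_\tau^2/(E^2+\rho)$ does not increase, and so $|w|\le1$.

Let $w_0=\pm\cos E\tau$ or $\pm\sin E\tau$ have the same initial data as $w$. Variation of constants gives $|w-w_0|\le E^{-1}\int_0^\tau\rho\,d\tau=s(6-s^2)/(12Ek^{3/2})$. Therefore

$$
|u|\le k^{-1/4},\qquad|w-w_0|\le\frac{s}{2Ek^{3/2}} . \tag{A3}
$$

For $s\ge1$, the function $|u|$ is positive and decreasing. We shall also use the elementary bound

$$
v^2(a-v)\le\tfrac4{27}\max(a,0)^3\qquad(v\ge0). \tag{A4}
$$

In each of the next two proofs we subtract an integral of $u^2$ that is known from (A2), and then bound the remainder. Throughout them, $E\ge11$.

### 2. Proof of inequality (10)

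Take $r_1=0.388$, $r_2=1.4$, $r_3=1.612$, and

$$
\Pi=(r-r_1)(r_3-r)=0.612^2-k^2,\qquad b=2(r-r_1)(r_2-r).
$$

Since $0.612^2<3/8$, it suffices to prove $\int_0^\infty\Pi|u|^3ds>0$. By (A1) and (A2),

$$
\int_0^\infty bu^2ds=-2\mathcal N_n\Big(0.0242+\frac3{8E^2}\Big)>-0.0430. \tag{A5}
$$

We now bound $\Omega=\Pi|u|^3-bu^2$ in three regions.

*Region $r\ge r_2$.* Here $\Omega=(r-r_1)u^2\big[(r_3-r)|u|+2(r-r_2)\big]\ge0$. This is clear for $r\le r_3$. For $r>r_3$ it follows from $u^2\le\mathcal N_n/(s-1)<4$, which holds because $|u|$ decreases.

*Region $r_1\le r\le r_2$.* Put $z=(r_2-r)/0.212$. The inequality $(z-3)^2(3z+1)\ge0$ is equivalent to $z^2/(1+z)^2\le3(3+z)/32$. With (A4) this gives

$$
\Omega\ge-\frac{4b^3}{27\Pi^2}\ge-\frac19(r-r_1)(r_2-r)(3+z).
$$

Over this region, $\int(r-r_1)(r_2-r)\,ds<0.09381$ and $\int(r-r_1)(r_2-r)^2ds<0.05035$. Hence

$$
\int_{\sqrt{r_1}}^{\sqrt{r_2}}\Omega\,ds>-0.0577. \tag{A6}
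$$

*Region $r\le r_1$.* Here $\Omega\,ds=(r_1-r)\,w^2\,\Theta(k,|w|)\,d\tau$, where

$$
\Theta(k,v)=2+0.8k^{-1}-(k^{-1/4}+0.612k^{-5/4})v .
$$

We claim that $\Theta\ge(1-0.31r)(2.8-1.612v)$ for $0\le v\le1$. Both sides are affine in $v$, and the case $v=0$ is clear. For $v=1$ the left side is concave in $k$, because $0.612\cdot\frac{45}{16}k^{-13/4}>1.6k^{-3}$. It is therefore enough to check the endpoints. There is equality at $r=0$, and at $r=r_1$ the two sides are $1.0459\ldots$ and $1.0451\ldots$.

Next, $\sqrt{1-r}\ge1-r/2-r^2/6$ on $[0,r_1]$. Thus $\tau\ge s(1-r/6-r^2/30)$ and $\tau^2\ge r-0.35r^2$. It follows that $\tau>\tau_1:=1/\sqrt3$ at $r=r_1$, and that

$$
(r_1-r)(1-0.31r)\ge r_1(1-3r+1.05r^2)\ge r_1(1-3\tau^2).
$$

The function $F(w)=2.8w^2-1.612|w|^3$ is nonnegative for $|w|\le1$, so

$$
\int_0^{\sqrt{r_1}}\Omega\,ds\ge r_1\int_0^{\tau_1}(1-3\tau^2)F(w)\,d\tau. \tag{A7}
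$$

We have $|dF/dw|<1.63$ for $|w|\le1$, and $(1-3\tau^2)/k\le1-2r$. By (A3), replacing $w$ with $w_0$ changes the right side of (A7) by at most

$$
\frac{1.63\,r_1}{4E}\int_0^{r_1}(1-2r)\,dr<0.0035. \tag{A8}
$$

Now use the Fourier series

$$
|\cos\vartheta|^3=\frac4{3\pi}+\frac{24}\pi\sum_{j\ge1}\frac{(-1)^j\cos2j\vartheta}{(4j^2-1)(4j^2-9)} .
$$

It gives $F(w_0)=F_0+\sum_{j\ge1}F_j\cos2jE\tau$, with

$$
F_0>0.7158,\qquad|F_1|<0.58,\qquad\sum_{j\ge2}|F_j|/j^2<0.04 .
$$

The mean of $\cos2jE\tau$ on $[0,\tau_1]$ with weight $1-3\tau^2$ equals $3(\sin\zeta-\zeta\cos\zeta)/\zeta^3$, where $\zeta=2jE\tau_1$. Its modulus is at most $3\sqrt{1+\zeta^2}/\zeta^3<0.0187/j^2$. Therefore

$$
r_1\int_0^{\tau_1}(1-3\tau^2)F(w_0)\,d\tau>\frac{2r_1}{3\sqrt3}\,(0.7158-0.62\cdot0.0187)>0.1051. \tag{A9}
$$

Combining (A5)–(A9), we obtain

$$
\int_0^\infty\Pi|u|^3ds>0.1051-0.0035-0.0577-0.0430>0 .\qquad∎
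$$

### 3. Proof of inequality (11)

Now let $\Pi=\frac32(c+\frac59)(c-\frac58)$, which is the polynomial in (11), and let $a=(4-c^2)/3$. By (A1) and (A2),

$$
\int_0^\infty\Pi au^2ds=\mathcal N_n\Big(\frac{59}{288}-\frac{1897}{288E^2}-\frac{315}{16E^4}\Big)>0.116 .
$$

To obtain $\int_0^\infty\Pi|u|^3ds$ we must subtract the integral of $\Pi u^2(a-|u|)$. We bound it from above in three regions, using $ds=dc/(4s)$.

*Region $c\le-5/9$, that is, $r\le2/9$.* Here $\Pi=6(\frac29-r)(\frac{13}{16}-r)\ge0$ and $a^3\le(1+\frac43r)^3\le1+5.4r$. By (A4), the contribution is at most

$$
\frac89\int_0^{\sqrt2/3}\Big(\frac29-r\Big)\Big(\frac{13}{16}+3.4r\Big)ds<0.060 .
$$

*Region $-5/9\le c\le5/8$.* Here $\Pi\le0$. By (A3), the integrand is at most $|\Pi|k^{-1/2}\max(k^{-1/4}-a,0)$. The function $k^{-1/4}-a$ is convex in $c$. It is negative at $c=-5/9$ and at $c=1/4$, and it is less than $0.32$ at $c=5/8$.

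Hence only $[\frac14,\frac58]$ contributes. On this interval

$$
k^{-1/4}-a\le0.32\cdot\tfrac83\big(c-\tfrac14\big),\quad|\Pi|\le1.771\big(\tfrac58-c\big),\quad k^{-1/2}<2.31,\quad4s>3.16 .
$$

The integral of $(c-\frac14)(\frac58-c)$ over the interval is $9/1024$, so the contribution is less than $0.010$.

*Region $c\ge5/8$.* Here $\Pi\ge0$ and $4s>3.6$, and $a\le0$ for $c\ge2$. Direct integration gives $\int_{5/8}^2\Pi a^3dc<0.693$. By (A4), the contribution is less than $0.029$.

Altogether,

$$
\int_0^\infty\Pi|u|^3ds>0.116-0.060-0.010-0.029>0 .\qquad∎
$$

## Appendix B: Droplet families $n=2,3,4$

Let $J_j=\int_0^\infty x^{2j}|h|^3dx$, so that $\langle x^{2j}\rangle=J_j/J_0$. Up to normalization, $he^{x^2/2}$ equals $2x^2-1$, $\ 2x^3-3x$, and $4x^4-12x^2+3$ for $n=2,3,4$.

We split each integral at the zeros of $h$ and lower the powers of $x$ with

$$
\int x^le^{-3x^2/2}dx=-\frac13x^{l-1}e^{-3x^2/2}+\frac{l-1}3\int x^{l-2}e^{-3x^2/2}dx,
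$$

where the integrals are indefinite. This gives $\mathbf J=(J_0,J_1,J_2)$ up to a common positive factor.

For $n=2$,

$$
\mathbf J=(39,145,501)\sqrt{\frac\pi6}\Big(2\operatorname{erfc}\frac{\sqrt3}2-1\Big)+(90,246,846)\sqrt2\,e^{-3/4}.
$$

For $n=3$,

$$
\mathbf J=(4800,22048,111664)\,e^{-9/4}-(159,1124,5864).
$$

For $n=4$, with $x_\pm=\big[(3\pm\sqrt6)/2\big]^{1/2}$,

$$
\mathbf J=(3747,27721,197969)\,b_0+(9672,45656,293656)\,b_1-(48108,299332,2020964)\,b_3 .
$$

The constants are

$$
b_0=\sqrt{\pi/6}\,\Big[1+2\operatorname{erfc}\big(\sqrt{3/2}\,x_+\big)-2\operatorname{erfc}\big(\sqrt{3/2}\,x_-\big)\Big]\approx0.203692,
$$

$$
b_l=2\big(x_-^le^{-3x_-^2/2}-x_+^le^{-3x_+^2/2}\big)\quad(l=1,3),\qquad b_1\approx0.638939,\quad b_3\approx0.040116 .
$$

Equation (7) then yields the following rounded values.

| $n$ | $\langle x^2\rangle$ | $\langle x^4\rangle$ | $Z$ | $R$ | $R/Z$ |
|---|---|---|---|---|---|
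| 2 | 2.3834 | 8.175 | 0.39 | 1.75 | 4.5 |
| 3 | 3.4586 | 17.022 | 1.22 | 5.63 | 4.6 |
| 4 | 4.5500 | 29.299 | 2.52 | 11.85 | 4.7 |

## Appendix C: Higher resonances at large $n$

### 1. Limits of the moments

For $s>1$, the function $\ell=-u'/u$ is positive. It is increasing, because the Hermite polynomial has only real zeros. From $\ell'=\ell^2+E^2k$ we get $\ell\ge E\sqrt{s^2-1}$. Together with $\|u\|_\infty=O(E^{1/6})$ [13], this gives

$$
\int_1^\infty s^j|u|^qds=O\big(E^{(q-4)/6}\big)
$$

for each fixed $j$. On compact subsets of $[0,1)$, Eq. (A3) shows that $|u|^q$ converges weakly to a positive constant times $k^{-q/4}$.

For $p=1$, the bound $|u|^3\le k^{-3/4}$ is integrable and the tail vanishes. Averages of even polynomials therefore converge to their averages $\langle\cdot\rangle_\infty$ with weight $k^{-3/4}$ on $(0,1)$.

For $p=2$, $\int_0^1u^4ds\to\infty$, while the contributions from outside any neighborhood of $s=1$ stay bounded. Hence $\langle f\rangle\to f(1)$ for every even polynomial $f$.

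### 2. Expansion of the resonance condition

Put $\eta=1/E$. The ladder operators give

$$
h_{n\pm m}=\prod_{j=1}^m\big(1\pm(2j-1)\eta\big)^{-1/2}\,(s\mp\eta\partial_s)^mh .
$$

On solutions of $\eta^2v''+kv=0$, the operator with the upper signs acts as $v\mapsto Av+\eta Bv'$. Here $A$ and $B$ are polynomials in $s$ with coefficients analytic in $\eta$. The lower signs correspond to $\eta\to-\eta$.

This map preserves Wronskians, as one checks for a single ladder step. Therefore

$$
A^2+kB^2+\eta(AB'-A'B)=1. \tag{C1}
$$

The image of $v$ solves the equation with $k$ replaced by $k+2m\eta$. In terms of $\tilde A=A+\eta B'/2$, this means

$$
B=-\tilde A'/m,\qquad(k+m\eta)\tilde A''-s\tilde A'+m^2\tilde A=-\tfrac14\eta^2\tilde A'''' .
$$

The last equation is triangular on monomials, with diagonal entries $m^2-j^2$. Its polynomial solution is thus unique up to a factor, which is fixed by (C1). We obtain $\tilde A=T(s/\sqrt{1+m\eta})+O(\eta^2)$, where $T=T_m$ is the Chebyshev polynomial.

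Write $A=\sum A_j\eta^j$, $B=\sum B_j\eta^j$, and $S=sT'$. Then

$$
A_0=T,\qquad B_0=-\frac{T'}m,\qquad A_1=-\frac m2S+\frac{T''}{2m},\qquad B_1=\frac{S'}2 . \tag{C2}
$$

Let $f_\pm=(h_{n+m}\pm h_{n-m})/2$. By definition,

$$
C_{n,m}=p\big([f_+,f_+]-[f_-,f_-]\big),\qquad D_{n,m}-C_{n,m}=2\big([f_+,f_+]+(p+1)[f_-,f_-]-1\big).
$$

Apply Eq. (6) and use $A_0^2+kB_0^2=1$. The coefficients $A_2$ and $B_2$ enter $D_{n,m}-C_{n,m}$ only through $A_0A_2+kB_0B_2$, which is determined by the $\eta^2$ term of (C1). Since all moments stay bounded,

$$
C_{n,m}=p\Big\langle T^2-\frac{1-T^2}{p+1}\Big\rangle+O(\eta^2),\qquad D_{n,m}-C_{n,m}=2\eta^2\langle\Phi\rangle+O(\eta^4),
$$

where

$$
\begin{aligned}
\Phi={}&pA_1^2-\frac{p\,kB_1^2}{p+1}-\big(A_0B_1'+A_1B_0'-A_0'B_1-A_1'B_0\big)\\
&+\frac{(B_0^2)''-2(A_0B_1)'-2(p+1)(A_1B_0)'}q .
\end{aligned}
$$

It follows from Eq. (3) that

$$
\lim_{n\to\infty}E^2\gamma_{n,m}^2=-\lim_{n\to\infty}C_{n,m}\langle\Phi\rangle . \tag{C3}
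$$

Inserting (C2) and writing $M=m^2$, we find

$$
\Phi=\frac p4\Big(MS^2-\frac{kS'^2}{p+1}\Big)-\frac{q+2}{2q}\Big(TS''+(p+1)ST''-\frac{T'T'''}M\Big)+\frac{(q+2)^2}{4qM}T''^2 . \tag{C4}
$$

### 3. Evaluation of the limits

*Case $p=2$.* At $s=1$ we have $T=1$, $T'=M$, and $T''=M(M-1)/3$, and the terms with $T'''$ cancel. Thus $\Phi(1)=-M(M-3)/4$ and $C_{n,m}\to2$. This gives the second line of Eq. (5).

*Case $p=1$.* Let $X=T_{2m}$. We use the relations

$$
kT''=sT'-MT,\qquad T^2=\frac{1+X}2,\qquad kT'^2=\frac{M(1-X)}2,\qquad TT'=\frac{X'}4 .
$$

They turn (C4) into

$$
\Phi=\frac{1-X}2\,Y_1+\frac{1+X}2\,Y_2+\Big(\frac{11M}{16k}-\frac{55}{24k^2}\Big)sX',
$$

with

$$
Y_1=-\frac{M^2}4+\frac{3M^2+20M}{12k}-\frac{21M+30}{8k^2}+\frac{55}{12k^3},\qquad
Y_2=\frac{M^2}8-\frac{3M^2+20M}{24k}+\frac{55M}{12k^2}.
$$

The separate terms are singular at $s=1$, although $\Phi$ is a polynomial. We therefore integrate them against $k^{\beta-1/2}$ for large $\beta$ and continue analytically to $\beta=-1/4$. With $s=\cos\theta$, the required integral is

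$$
\int_0^\pi\sin^{2\beta}\theta\,\cos2m\theta\,d\theta=\frac{(-1)^m\pi\,4^{-\beta}\,\Gamma(2\beta+1)}{\Gamma(\beta+1+m)\,\Gamma(\beta+1-m)} .
$$

In this sense $\langle k^{-j}\rangle_\infty=\frac13,\frac5{21},\frac{15}{77}$ for $j=1,2,3$. The averages $X_j=\langle Xk^{-j}\rangle_\infty$ are

$$
X_0=\chi_m,\qquad X_1=\frac{1-16M}3X_0,\qquad X_2=\frac{25-16M}{35}X_1,\qquad X_3=\frac{81-16M}{99}X_2 .
$$

Integration by parts gives $\langle sX'k^{-j}\rangle_\infty=(2j+\frac12)X_j-(2j+\frac32)X_{j+1}$. Collecting terms,

$$
\langle\Phi\rangle_\infty=-\frac M{336}\Big[14M-125+3(16M^2+58M-5)\chi_m\Big],\qquad C_{n,m}\to\frac{1+3\chi_m}4 .
$$

With (C3), this gives the first line of Eq. (5). The bracket equals $276$ for $m=2$. For $m\ge3$ it is positive because $14M>125$. This proves Theorem 2. ∎
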